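\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Johansson-type bound for excluding an induced forest in graphs without four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\'arf\'as, Szemer\'edi, and Tuza showed in 1980 that a graph of girth at least five with no induced copy of some $n$-vertex tree has chromatic number less than $n$. We improve this bound to $O(n/\log n)$, which is best possible up to a constant factor.

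This proves a conjecture of Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang, and Patel for all graphs of girth at least five; they had proved it for the regular ones. Our bound holds more generally for graphs with no $K_{2,s}$ subgraph, for every fixed $s$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All graphs here are finite and have no loops or parallel edges, and $\chi(G)$ is the chromatic number of $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. When we exclude a graph as a not necessarily induced subgraph, we always say so. A graph is \emph{$d$-degenerate} if each of its nonnull subgraphs has a vertex of degree at most $d$.

Gy\'arf\'as~\cite{G75} and Sumner~\cite{S81} conjectured that for every forest $H$, the $H$-free graphs of bounded clique number have bounded chromatic number. We are concerned with how such a bound depends on the size of $H$. The basic result that applies to every tree is the following.

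\begin{theorem}[Gy\'arf\'as, Szemer\'edi, and Tuza~\cite{GST80}]\label{thm:gst}
If $T$ is a tree on $n$ vertices, then every $T$-free graph of girth at least five has chromatic number less than $n$.
\end{theorem}

For stars one can do better. A triangle-free graph with no induced $n$-vertex star has maximum degree less than $n$, and so has chromatic number $O(n/\log n)$ by a theorem of Johansson~\cite{J96}. Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang, and Patel proposed that the same bound holds for every forest.

\begin{conjecture}[Aravind et al.~{\cite[Conjecture 9]{ACC}}]\label{conj:main}
There exists $C>0$ such that for every forest $H$ on $n\ge2$ vertices, every triangle-free $H$-free graph has chromatic number at most $Cn/\log n$.
\end{conjecture}

The evidence for this includes the following cases:
\begin{itemize}
\item For stars it is Johansson's theorem. Kim~\cite{K95} had earlier obtained the bound $(1+o(1))n/\log n$ for graphs of girth at least five, and Molloy~\cite{M19} extended that bound to triangle-free graphs. Alon, Krivelevich, and Sudakov~\cite{AKS99} extended Johansson's theorem to graphs with sparse neighbourhoods.
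\item For paths, Aravind et al.~\cite{ACC} proved it for graphs of girth at least $21$.
\item For arbitrary forests, they proved it for \emph{regular} graphs of girth at least five.
\end{itemize}

The proof of the last case depends on regularity. A greedy embedding bounds the minimum degree by $n$, whereas Johansson's theorem needs a bound on the maximum degree. For a general graph the greedy argument only gives degeneracy at most $n$. That alone cannot improve Theorem~\ref{thm:gst}, because there are $d$-degenerate graphs of arbitrarily large girth with chromatic number $d+1$ (see Kostochka and Ne\v set\v ril~\cite{KN99}).

Our main result removes the regularity assumption. It also allows triangles, and it allows any fixed $K_{2,s+1}$ in place of the four-cycle $K_{2,2}$.

\begin{theorem}\label{thm:main}
For every integer $s\ge1$ there exists $C=C(s)$ with the following property. If $H$ is a forest on $n\ge2$ vertices and $G$ is an $H$-free graph with no $K_{2,s+1}$ subgraph, then
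\[\chi(G)\le \frac{Cn}{\log n}.\]
\end{theorem}

Equivalently, for some $c=c(s)>0$, every $k$-chromatic graph with no $K_{2,s+1}$ subgraph contains every forest on at most $ck\log k$ vertices as an induced subgraph.

Bollob\'as~\cite{B78} showed that there are graphs of arbitrarily large girth with maximum degree at most $D$ and chromatic number $\Omega(D/\log D)$. Hence Theorem~\ref{thm:main} is tight up to the value of $C$ when $H$ is a star, and indeed whenever $H$ has a vertex of degree $\Omega(n)$. In particular, the best possible bound in Theorem~\ref{thm:gst} is $\Theta(n/\log n)$, and Conjecture~\ref{conj:main} holds for all graphs of girth at least five. We make no claim about the conjecture for triangle-free graphs in which two vertices may have arbitrarily many common neighbours.

The paper is organised as follows. Section~\ref{sec:thin} reduces Theorem~\ref{thm:main} to a partition theorem and a colouring theorem, which are proved in Sections~\ref{sec:trees} and~\ref{sec:colour}. In Section~\ref{sec:remarks} we show that Theorem~\ref{thm:main}, unlike Johansson's theorem, is false for list colouring.

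\subsection*{Notation}
Logarithms are natural unless a base is shown. We write $\abs G$ for the number of vertices of $G$, and $G[S]$ for the subgraph induced on $S$. The set of neighbours of $v$ is $N(v)$; we put $N[v]:=N(v)\cup\{v\}$ and $N[W]:=\bigcup_{w\in W}N[w]$, adding a subscript when the graph is not clear. A graph has \emph{codegree at most $s$} if every two distinct vertices have at most $s$ common neighbours, that is, if it has no $K_{2,s+1}$ subgraph. An \emph{induced embedding} of $F$ in $G$ is an isomorphism from $F$ to an induced subgraph of $G$. We do not optimise constants.

\section{Thin graphs}\label{sec:thin}

For $X,Y\subseteq V(G)$, not necessarily disjoint, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. We say that $G$ is \emph{$(a,b)$-thin} if
\[e(X,Y)\le a\abs X+b\abs Y\quad\text{for all }X,Y\subseteq V(G).\]
In this language, the usual greedy embedding gives the following.

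\begin{lemma}\label{lem:greedy}
Let $T$ be a tree on $n$ vertices, let $G$ be a $T$-free graph of codegree at most $s$, and let $d:=(s+1)n$. Then $G$ is $d$-degenerate and $(d,d)$-thin.
\end{lemma}
\begin{proof}
Suppose that some induced subgraph has minimum degree at least $d$. We embed $T$ in it one leaf at a time. When we look for a new neighbour of an embedded vertex $u$, every other embedded vertex $w$ rules out $\abs{N(u)\cap N[w]}\le s+1$ candidates. So a candidate always remains, and we obtain an induced copy of $T$, a contradiction.

Thus $G$ is $d$-degenerate, and so it has an orientation with all outdegrees at most $d$. At most $d\abs X$ of the pairs $(x,y)$ counted by $e(X,Y)$ are oriented from $x$ to $y$, and at most $d\abs Y$ are oriented from $y$ to $x$. This proves Lemma~\ref{lem:greedy}.
\end{proof}

To save a logarithm we will make one of the two parameters much smaller than $n$, while allowing the other to be very large. A $T$-free graph need not be thin in this sense (see Section~\ref{sec:remarks}), but it always splits into two graphs that are.

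\begin{theorem}\label{thm:partition}
Let $s\ge1$, let $n$ be sufficiently large in terms of $s$, and let $m:=(s+1)\ceil{n/\log^2n}$. Let $T$ be a tree on $n$ vertices, and let $G$ be a $T$-free graph of codegree at most $s$. Then $V(G)$ can be partitioned into two sets, each inducing an $(m,\exp(\log^3n))$-thin graph.
\end{theorem}

The two kinds of thinness together can replace the bound on the maximum degree in Johansson's theorem.

\begin{theorem}\label{thm:colour}
Let $s,m\ge1$ be integers, and let $d$ be sufficiently large in terms of $s$. If $G$ has codegree at most $s$ and is both $(d,d)$-thin and $(m,\exp(\log^3d))$-thin, then
\[\chi(G)\le \frac{10^6d}{\log d}+8m\log d.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:partition} and~\ref{thm:colour}]
Every forest is an induced subgraph of a tree with one more vertex, so we may assume that $H$ is a tree. Let $d:=(s+1)n$. Lemma~\ref{lem:greedy} gives $\chi(G)\le d+1$, so by increasing $C$ we may assume that $n$ is large in terms of $s$.

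Let $G_1,G_2$ be the induced subgraphs given by Theorem~\ref{thm:partition}. Each of them is $(d,d)$-thin by Lemma~\ref{lem:greedy}, and is $(m,\exp(\log^3d))$-thin where $m=(s+1)\ceil{n/\log^2n}$. By Theorem~\ref{thm:colour},
\[\chi(G)\le\chi(G_1)+\chi(G_2)\le\frac{2\cdot10^6d}{\log d}+16m\log d=O\left(\frac{sn}{\log n}\right).\]
This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Random trees in graphs that are not thin}\label{sec:trees}

In this section we prove Theorem~\ref{thm:partition}. A graph that is not thin contains a very unbalanced structure, with enormous degrees on one side and degrees about $n/\log^2n$ on the other. The smaller degrees are too small for a greedy embedding, since the vertices already used could rule out all the neighbours of a vertex. We therefore map the whole tree at random, and use the reversibility of this random map to show that it is almost always an induced embedding.

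This deals with trees whose degrees are not too large. A general tree consists of such a tree together with small branches attached to it. We will divide the vertices of $G$ according to whether all these branches can be grown from them in many ways, and show that both parts are thin.

Random walks indexed by trees are a standard tool in work on Sidorenko's conjecture (see~\cite{CKLL}). Arguments that set aside the roots of suitable trees and bound the density of the rest appear in Scott, Seymour, and Spirkl~\cite{SSS} and in Nguyen and Oum~\cite{NO}. The latter also work with maps of trees that need not be injective, and use sparseness to separate different branches.

Throughout the section, $s\ge1$ is fixed, $n$ is large in terms of $s$, and $G$ has codegree at most $s$. Let
\[k:=\ceil{\sqrt n},\qquad b:=\ceil{n/\log^2n},\qquad m:=(s+1)b,\qquad t:=\ceil{\exp(\tfrac12\log^3n)},\]
and
\[\eta:=s/t,\qquad \eps:=n^2\sqrt{(s+1)\eta},\qquad \rho:=\exp(-8(s+1)\log^2n),\qquad \eta':=2\eta/\rho.\]
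Since $n$ is large, we have $k^2\le2n$, $4(s+1)k\le b\le t$, and $bt\le\exp(\log^3n)$, and also
\begin{equation}\label{eq:small}
n\eps\le\rho/2\qquad\text{and}\qquad \eps+n^2\sqrt{(s+1)\eta'}<1.
\end{equation}

\subsection{Spread vertices and star systems}

A random vertex of $G$ is \emph{$\delta$-spread} if it takes each value with probability at most $\delta$. Two vertices \emph{touch} if they are equal or adjacent.

\begin{lemma}\label{lem:touch}
For $0<\delta\le1$, two independent $\delta$-spread vertices of $G$ touch with probability at most $2\sqrt{(s+1)\delta}$.
\end{lemma}
\begin{proof}
Let $u,v$ be the two vertices, and let $v'$ be a further independent copy of $v$. By the Cauchy--Schwarz inequality and the codegree bound,
\[\PP(uv\in E(G))^2\le\PP(u\in N(v)\cap N(v'))\le\PP(v=v')+s\delta\le(s+1)\delta.\]
Since $\PP(u=v)\le\delta\le\sqrt{(s+1)\delta}$, this proves Lemma~\ref{lem:touch}.
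\end{proof}

For the rest of this section, a \emph{star} is a pair $(y,B)$ where $y$ is a vertex and $B$ is a stable set of $b$ neighbours of $y$. We call $y$ its \emph{centre} and the members of $B$ its \emph{points}. A \emph{star system} is a nonempty set of stars such that:
\begin{itemize}
\item two stars with the same centre have no common point; and
\item every vertex that is a point of one of the stars is a point of at least $t$ of them.
\end{itemize}

\begin{lemma}\label{lem:system}
Let $S\subseteq V(G)$. If $G[S]$ is not $(m,bt)$-thin, then there is a star system whose centres and points all lie in $S$.
\end{lemma}
\begin{proof}
Choose $X,Y\subseteq S$ with $e(X,Y)>m\abs X+bt\abs Y$. For each $x\in X$, the graph $G[N(x)]$ has maximum degree at most $s$, and so every set of $m$ neighbours of $x$ includes a stable set of size $b$. Hence all but at most $m$ vertices of $N(x)\cap Y$ can be partitioned into stable sets of size $b$. We make each of these sets into a star with centre $x$.

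Altogether this gives at least $(e(X,Y)-m\abs X)/b>t\abs Y$ stars. As long as some vertex is a point of at least one but fewer than $t$ stars, delete those stars. Each vertex of $Y$ causes at most one such step, so some stars remain. This proves Lemma~\ref{lem:system}.
\end{proof}

\subsection{Mapping a tree at random}

Fix a star system. For a point $v$, let $D(v)$ be the number of stars having $v$ as a point, and let $Z$ be the sum of $D(v)$ over all points $v$.

Let $F$ be a tree with root $r$, at most $n$ vertices, and maximum degree at most $k$. A vertex of $F$ is \emph{even} or \emph{odd} according to the parity of its distance from $r$. For a point $v$, the random map $\varphi\colon V(F)\to V(G)$ \emph{grown from $v$} is defined by setting $\varphi(r):=v$ and making the following choices independently, working away from the root:
\begin{itemize}
\item for each odd vertex $y$ with parent $x$, choose a star $\sigma(y)$ uniformly among those having $\varphi(x)$ as a point, and let $\varphi(y)$ be its centre;
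\item then map the children of $y$, by a uniformly random injection, to points of $\sigma(y)$ other than $\varphi(x)$.
\end{itemize}
Thus $\varphi$ maps edges to edges. If $v$ is itself chosen at random, with probability $D(v)/Z$, we call $\varphi$ the \emph{stationary map} of $F$.

The possible outcomes $(\varphi,\sigma)$ of the stationary map are those in which even vertices are mapped to points and, for each odd $y$, the vertex $\varphi(y)$ is the centre of $\sigma(y)$ and $N_F(y)$ is mapped injectively to the points of $\sigma(y)$. Such an outcome has probability
\[\frac1Z\prod_{x\text{ even}}D(\varphi(x))^{1-\deg_F(x)}\prod_{y\text{ odd}}\frac{(b-\deg_F(y))!}{(b-1)!}.\]
Neither the set of outcomes nor this expression singles out the root. Consequently, \emph{the distribution of the stationary map is unchanged if we move the root to any other even vertex}.

A subtree $F'$ of $F$ is \emph{closed} if it contains the root and contains all neighbours of each of its odd vertices. By the \emph{outcome on $F'$} we mean the restriction of $(\varphi,\sigma)$ to $F'$.

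\begin{lemma}\label{lem:spread}
Let $\varphi$ be stationary or grown from a point, let $F'$ be a closed subtree of $F$, and let $z\in V(F)\setminus V(F')$. Conditional on any outcome on $F'$, the vertex $\varphi(z)$ is $\eta$-spread.
\end{lemma}
\begin{proof}
Let $y:=z$ if $z$ is odd, and let $y$ be the parent of $z$ otherwise. Then $y$ is odd, and since $F'$ is closed, neither $y$ nor any descendant of $y$ is in $F'$. Let $x$ be the parent of $y$, and condition on the outcome at all vertices other than $y$ and its descendants. The stars having $\varphi(x)$ as a point have distinct centres, so $\varphi(y)$ is uniform on a set of at least $t$ neighbours of $\varphi(x)$. This settles the case $z=y$.

If $z$ is even, then $\varphi(z)=u$ is only possible when $u\ne\varphi(x)$ and $\varphi(y)$ is a common neighbour of $u$ and $\varphi(x)$. This has probability at most $s/t=\eta$, which proves Lemma~\ref{lem:spread}.
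\end{proof}

\begin{lemma}\label{lem:induced}
With probability at least $1-\eps$, the stationary map of $F$ is an induced embedding.
\end{lemma}
\begin{proof}
Let $z,z'$ be distinct nonadjacent vertices of $F$. If the path between them has no even internal vertex, then they are neighbours of the same odd vertex. In that case their images are distinct points of one star, and do not touch.

Otherwise, move the root to an even internal vertex $x$ of this path. Conditional on $\varphi(x)$, the vertices $\varphi(z)$ and $\varphi(z')$ are independent, and they are $\eta$-spread by Lemma~\ref{lem:spread}. By Lemma~\ref{lem:touch} they touch with probability at most $2\sqrt{(s+1)\eta}$. Summing over at most $n^2/2$ pairs proves Lemma~\ref{lem:induced}.
\end{proof}

We will also need a small tree to avoid the neighbourhoods of some given vertices. This may be unlikely, but by the next lemma and~\eqref{eq:small} it is still much more likely than failure in Lemma~\ref{lem:induced}.

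\begin{lemma}\label{lem:avoid}
Suppose that $\abs F\le k+1$. Let $\varphi$ be grown from a point $v$, and let $W\subseteq V(G)\setminus\{v\}$ with $\abs W\le k$. With probability at least $\rho$, no vertex of $F$ other than $r$ is mapped into $N[W]$.
\end{lemma}
\begin{proof}
Reveal the images of the vertices other than $r$ one at a time, parents before children, revealing $\sigma(y)$ together with $\varphi(y)$ when $y$ is odd. Suppose that none of the images revealed so far is in $N[W]$, and let $u$ be the image of the parent of the next vertex. Then $u\notin W$, so $u$ has at most $(s+1)k$ neighbours in $N[W]$. The next image is uniform on a set of at least $\min(t,b-k)\ge b/2$ neighbours of $u$. Hence the required probability is at least
\[\left(1-\frac{2(s+1)k}{b}\right)^k\ge\exp\left(-\frac{4(s+1)k^2}{b}\right)\ge\rho,\]
where we used that $1-x\ge e^{-2x}$ for $0\le x\le\frac12$. This proves Lemma~\ref{lem:avoid}.
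\end{proof}

\subsection{Attaching the branches}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Root $T$ arbitrarily. Let $T_0$ be the subtree formed by the vertices with more than $k$ descendants, where each vertex counts as its own descendant. Then $T_0$ contains the root. Since $n\le k^2$, each vertex has fewer than $k$ children in $T_0$, and so $T_0$ has maximum degree at most $k$.

Let $C_1,\ldots,C_q$ be the components obtained from $T$ by deleting $V(T_0)$. Each $C_i$ has at most $k$ vertices and has a unique neighbour $r_i$ in $T_0$; the vertices $r_i$ need not be distinct. Let $F_i:=T[V(C_i)\cup\{r_i\}]$, rooted at $r_i$. Then $\abs{F_i}\le k+1$, and so $F_i$ has maximum degree at most $k$.

Call $v\in V(G)$ \emph{rich} if for every $i\in\{1,\ldots,q\}$ and every $W\subseteq V(G)\setminus\{v\}$ with $\abs W\le k$, there is a probability distribution $\mu(v,i,W)$ on induced embeddings $\psi$ of $F_i$ in $G$ such that:
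\begin{itemize}
\item $\psi(r_i)=v$ and $\psi(V(C_i))\cap N[W]=\emptyset$ always hold; and
\item $\psi(z)$ is $\eta'$-spread for every $z\in V(C_i)$.
\end{itemize}
Let $R$ be the set of rich vertices, and fix these distributions for each $v\in R$. Since $bt\le\exp(\log^3n)$, it suffices to prove the next two claims.

\begin{claim}\label{claim:poor}
$G[V(G)\setminus R]$ is $(m,bt)$-thin.
\end{claim}
\begin{subproof}
Suppose not. By Lemma~\ref{lem:system}, there is a star system with no rich point. For a point $v$, let $\eps_i(v)$ be the probability that the map of $F_i$ grown from $v$ is not an induced embedding. Lemma~\ref{lem:induced} gives
\[\sum_v\frac{D(v)}{Z}\sum_{i=1}^q\eps_i(v)\le n\eps.\]
So by~\eqref{eq:small} there is a point $v$ with $\eps_i(v)\le\rho/2$ for all $i$.

Let $i$ and $W$ be as in the definition of richness, and grow a map of $F_i$ from $v$. By Lemma~\ref{lem:avoid}, with probability at least $\rho/2$ it is an induced embedding that maps no vertex of $C_i$ into $N[W]$. Condition on this event. By Lemma~\ref{lem:spread}, the image of each vertex of $C_i$ was $\eta$-spread before the conditioning, and so it is $(2\eta/\rho)$-spread afterwards. Thus $v$ is rich, a contradiction. This proves Claim~\ref{claim:poor}.
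\end{subproof}

\begin{claim}\label{claim:rich}
$G[R]$ is $(m,bt)$-thin.
\end{claim}
\begin{subproof}
Suppose not. By Lemma~\ref{lem:system}, there is a star system whose centres and points are all rich. Let $\varphi$ be the stationary map of $T_0$; below, `even' and `odd' refer to $T_0$. For each $i$, put
\[W_i:=\begin{cases}\varphi(N_{T_0}(r_i))&\text{if $r_i$ is odd,}\\ \emptyset&\text{if $r_i$ is even.}\end{cases}\]
Then $\abs{W_i}\le k$ and $\varphi(r_i)\notin W_i$. Given the outcome on $T_0$, choose $\psi_1,\ldots,\psi_q$ independently, where $\psi_i$ has distribution $\mu(\varphi(r_i),i,W_i)$. Together with $\varphi$, these define a map from $V(T)$ to $V(G)$ that takes edges to edges. It is an induced embedding unless the images of two distinct nonadjacent vertices $z,z'$ of $T$ touch.

By Lemma~\ref{lem:induced}, the probability that this happens for some $z,z'\in V(T_0)$ is at most $\eps$. For any other pair we may assume that $z\in V(C_i)$, and there are three cases.
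\begin{itemize}
\item Suppose that $z'\in V(F_i)$, or that $r_i$ is odd and $z'\in N_{T_0}(r_i)$. Then the images never touch, by the choice of $\psi_i$.
\item Suppose that $z'\in V(C_j)$ for some $j\ne i$. Conditional on the outcome on $T_0$, the two images are independent and $\eta'$-spread.
\item In the remaining case $z'\in V(T_0)\setminus V(F')$, where $F'$ is the subtree of $T_0$ with vertex set $N_{T_0}[r_i]$ if $r_i$ is odd, and $\{r_i\}$ if $r_i$ is even. Move the root of $T_0$ to an even vertex of $F'$, so that $F'$ becomes closed. The outcome on $F'$ determines $\varphi(r_i)$ and $W_i$, and hence the distribution from which $\psi_i$ is drawn. So conditional on that outcome, $\psi_i(z)$ and $\varphi(z')$ are independent. The first is $\eta'$-spread, and the second is $\eta$-spread by Lemma~\ref{lem:spread}.
\end{itemize}
Since $\eta\le\eta'$, Lemma~\ref{lem:touch} shows that in each case the images touch with probability at most $2\sqrt{(s+1)\eta'}$. The total probability of failure is therefore at most $\eps+n^2\sqrt{(s+1)\eta'}$, which is less than $1$ by~\eqref{eq:small}. Thus $G$ has an induced copy of $T$, a contradiction. This proves Claim~\ref{claim:rich}.
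\end{subproof}

This proves Theorem~\ref{thm:partition}.
\end{proof}

\section{Colouring thin graphs}\label{sec:colour}

In this section we prove Theorem~\ref{thm:colour}. Given a graph $J$ and a function $h\colon V(J)\to\mathbb Z$, we call $h(v)$ the \emph{height} of $v$. An \emph{upper neighbour} of $v$ is a neighbour whose height is at least $h(v)$. The first of our two lemmas uses thinness to assign heights.

\begin{lemma}\label{lem:height}
Let $d,m,\Delta\ge1$, let $L:=\ceil{\log_2(4\Delta)}$, and let $G$ be both $(d,d)$-thin and $(m,\Delta)$-thin. Then there is a function $h\colon V(G)\to\mathbb Z$ such that every vertex $v$ has:
\begin{enumerate}
\item fewer than $9d$ neighbours of height at least $h(v)$;
\item fewer than $2m$ neighbours of height more than $h(v)+L$; and
\item fewer than $33d\Delta$ neighbours of height more than $h(v)-L$.
\end{enumerate}
\end{lemma}

Thus any $L$ consecutive heights induce a graph of bounded degree, to which the local lemma can be applied. For a real number $a>1$, we say that $(J,h)$ is \emph{$a$-layered} if every vertex has at most $a$ upper neighbours, $h$ takes at most $\log^4a$ values, and $J$ has maximum degree at most $\exp(\log^4a)$. The second lemma halves the number of upper neighbours in such a graph.

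\begin{lemma}\label{lem:halve}
Let $a$ be sufficiently large in terms of $s$, and let $(J,h)$ be $a$-layered, where $J$ has codegree at most $s$. Suppose that each vertex has at most $f$ forbidden colours, and let $P$ be a set of at least $f+3200a/\log a$ colours. Then some of the vertices of $J$ can be properly coloured from $P$, with no vertex receiving a colour forbidden to it, so that every vertex has at most $a/2$ uncoloured upper neighbours.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:colour}, assuming Lemmas~\ref{lem:height} and~\ref{lem:halve}]
Let $\Delta:=\exp(\log^3d)$, and let $L$ and $h$ be given by Lemma~\ref{lem:height}. For each integer $j$, let $B_j:=\{v:jL\le h(v)<(j+1)L\}$.

\begin{claim}\label{claim:band}
There is an integer $Q\le5\cdot10^5d/\log d+4m\log d$ such that every $G[B_j]$ can be properly coloured from any set of $Q$ colours, even if each vertex has up to $2m$ forbidden colours.
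\end{claim}
\begin{subproof}
Let $a_i:=9d/2^i$ for $i\ge0$, and let $i^*$ be least with $a_{i^*}<d/\log d$. Since $d$ is large, $i^*+1\le\log d$. Moreover, for all $i<i^*$ we have $\log a_i\ge\frac12\log d$, and hence
\[\max\bigl(L,\log(33d\Delta)\bigr)\le2\log^3d\le\log^4a_i.\]
By (1) and (3), the graph $G[B_j]$ with the heights $h$ is $a_0$-layered. For $i=0,\ldots,i^*-1$ in turn, the subgraph induced on the uncoloured vertices of $B_j$ is $a_i$-layered, and we apply Lemma~\ref{lem:halve} to it with $2m+\ceil{3200a_i/\log a_i}$ new colours.

After this, every uncoloured vertex has fewer than $d/\log d$ uncoloured upper neighbours. We colour these vertices greedily in order of decreasing height, with $2m+\ceil{d/\log d}+1$ new colours. The total number $Q$ of colours does not depend on $j$, and satisfies
\[Q\le\frac{6400\cdot18d}{\log d}+\frac d{\log d}+(2m+2)(i^*+1)\le\frac{5\cdot10^5d}{\log d}+4m\log d.\]
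This proves Claim~\ref{claim:band}.
\end{subproof}

Take two disjoint sets of $Q$ colours, one for even $j$ and one for odd $j$, and colour the sets $B_j$ in order of decreasing $j$. If $v\in B_j$, then every vertex of $B_{j+2}\cup B_{j+4}\cup\cdots$ has height more than $h(v)+L$. By (2), $v$ has fewer than $2m$ neighbours there. We forbid their colours at $v$ and apply Claim~\ref{claim:band}. This gives a proper colouring of $G$ with $2Q$ colours, and proves Theorem~\ref{thm:colour}.
\end{proof}

\subsection{Assigning heights}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
For $Y\subseteq V(G)$, let $\Phi_1(Y)$, $\Phi_2(Y)$, and $\Phi_3(Y)$ be the sets of vertices with at least $9d$, $2m$, and $33d\Delta$ neighbours in $Y$, respectively. Applying the definition of thinness with $X=\Phi_j(Y)$ gives
\[\abs{\Phi_1(Y)}\le\frac{\abs Y}8,\qquad\abs{\Phi_2(Y)}\le\Delta\abs Y,\qquad\abs{\Phi_3(Y)}\le\frac{\abs Y}{32\Delta},\]
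where the second bound uses $(m,\Delta)$-thinness and the other two use $(d,d)$-thinness.

For $i\le0$ and $\tau\ge0$, let $V_i^\tau:=V(G)$. For $i\ge1$, let $V_i^0:=\emptyset$ and
\[V_i^{\tau+1}:=\Phi_1(V_{i-1}^\tau)\cup\Phi_2(V_{i+L}^\tau)\cup\Phi_3(V_{i-L}^\tau).\]
Each $\Phi_j$ preserves inclusion, so induction on $\tau$ shows that $V_{i+1}^\tau\subseteq V_i^\tau\subseteq V_i^{\tau+1}$ for all $i$ and $\tau$. We also have $\abs{V_i^\tau}\le2^{-i}\abs G$ for all $i$ and $\tau$. This is clear when $i\le0$ or $\tau=0$; and for $i\ge1$, induction on $\tau$ and the bounds $4\Delta\le2^L\le8\Delta$ give
\[\abs{V_i^{\tau+1}}\le\left(\frac28+\frac{\Delta}{2^L}+\frac{2^L}{32\Delta}\right)2^{-i}\abs G\le2^{-i}\abs G.\]

Hence $V_i^\tau$ is empty whenever $2^i>\abs G$, and so the sequence $(V_i^\tau)_{i\in\mathbb Z}$ is the same for all large $\tau$. Call it $(V_i)_{i\in\mathbb Z}$, and let $h(v)$ be the largest $i$ with $v\in V_i$. Then $V_i$ is the set of vertices of height at least $i$. Since $h(v)\ge0$ and $v\notin V_{h(v)+1}$, the vertex $v$ belongs to none of
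\[\Phi_1(V_{h(v)}),\qquad\Phi_2(V_{h(v)+1+L}),\qquad\Phi_3(V_{h(v)+1-L}).\]
These are the three required statements. This proves Lemma~\ref{lem:height}.
\end{proof}

\subsection{Random stable sets}

The colour classes in Lemma~\ref{lem:halve} will be random stable sets. We generate them with the weight process that Martinsson and Steiner~\cite{MS} used to bound the fractional chromatic number of degenerate triangle-free graphs. We run their process in a small number of parallel steps, so that what happens at a vertex depends only on nearby choices. A related bound for the chromatic number of degenerate triangle-free graphs with few vertices is due to Brada\v c, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ}.

For the rest of the section, let $a$ and $(J,h)$ be as in Lemma~\ref{lem:halve}, and put
\[p:=\frac{\log a}{200a}\qquad\text{and}\qquad\theta:=a^{-9/10}.\]

\begin{lemma}\label{lem:stable}
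Let $(\xi_v:v\in V(J))$ be independent and uniform on $[0,1]$. There is a stable set $I$ of $J$, defined as a function of these variables, such that for every vertex $v$:
\begin{itemize}
\item $\PP(v\in I)\ge p/2$;
\item if $v\in I$ then $\xi_v<\theta$; and
\item whether $v\in I$ is determined by the variables $\xi_u$ with $u$ at distance at most $\log^6a$ from $v$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertices of any one height induce a graph of maximum degree at most $a$. Partition them into $\ceil{\log a}$ parts with as few edges inside parts as possible. Then each part induces a graph of maximum degree at most $a/\log a$, since otherwise some vertex could be moved to a better part. List all these parts as $S_1,\ldots,S_\ell$ in order of nonincreasing height; thus $\ell\le\log^6a$.

For $v\in S_i$, let $N^-(v)$ be its set of neighbours in $S_1\cup\cdots\cup S_{i-1}$, and let $N^0(v)$ be its set of neighbours in $S_i$. Then $\abs{N^-(v)}\le a$ and $\abs{N^0(v)}\le a/\log a$. For $i=1,\ldots,\ell$ in turn, and for each $v\in S_i$, define
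\[w(v):=p\prod_{u\in N^-(v)}\frac{\one[u\text{ is not active}]}{1-r(u)},\qquad r(v):=\min(w(v),\theta),\]
and call $v$ \emph{active} if $\xi_v<r(v)$. Let $I$ be the set of active vertices $v$ such that no vertex of $N^0(v)$ is active.

If some vertex of $N^-(v)$ is active then $r(v)=0$, and so $I$ is stable. The second bullet is clear. By induction, $r(v)$ and the activity of $v\in S_i$ are determined by the variables within distance $i-1$ of $v$, which gives the third bullet.

For the first bullet, fix $v$. Consider the modified process in which every vertex of $N^-(v)$ is declared not active, whatever its variable is, and all the other rules stay the same. Write $\PP^*$ and $\EE^*$ for probability and expectation in this process. In both processes the numbers $w(u)$ and $r(u)$ are the same functions of the set $A$ of active vertices. In the original process, a given set $A$ has probability $\prod_{u\in A}r(u)\prod_{u\notin A}(1-r(u))$. In the modified process it has probability zero if it meets $N^-(v)$, and otherwise the factors for $u\in N^-(v)$ are omitted. Therefore
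\begin{equation}\label{eq:tilt}
\PP^*(A)=\PP(A)\cdot w(v)/p.
\end{equation}

\begin{claim}\label{claim:weight}
$\EE^*r(u)\le2p$ for every neighbour $u$ of $v$.
\end{claim}
\begin{subproof}
In the product defining $w(u)$, at most $s$ factors come from vertices of $N^-(v)$, and together they contribute at most $(1-\theta)^{-s}\le2$. The other factors coming from any one set $S_i$ are independent with mean $1$, conditional on the earlier steps. Hence the product of all the other factors has mean $1$. Since $r(u)\le w(u)$, this proves Claim~\ref{claim:weight}.
\end{subproof}

In the modified process, $0\le\log(w(v)/p)\le2\sum_{u\in N^-(v)}r(u)$. By Claim~\ref{claim:weight}, the mean of $\log(w(v)/p)$ is at most $4ap=\frac1{50}\log a$. As $a$ is large, $\log(\theta/p)\ge\frac2{25}\log a$, and so Markov's inequality gives $\PP^*(w(v)>\theta)\le\frac14$.

Let $E$ be the event that no vertex of $N^0(v)$ is active. By Claim~\ref{claim:weight} again, $\PP^*(E)\ge1-2pa/\log a\ge\frac34$. Finally, $\xi_v$ is independent of the pair $(r(v),\one[E])$, and so~\eqref{eq:tilt} yields
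\[\PP(v\in I)=\EE\bigl(r(v)\one[E]\bigr)\ge\EE\bigl(w(v)\one[w(v)\le\theta]\one[E]\bigr)=p\cdot\PP^*(w(v)\le\theta\text{ and }E)\ge p/2.\]
This proves Lemma~\ref{lem:stable}.
\end{proof}

\subsection{From stable sets to a partial colouring}

We use the Lov\'asz local lemma in the following form (see~\cite{AS}). Suppose that each of finitely many events has probability at most $\delta$ and is mutually independent of all but at most $M$ of the others. If $e\delta(M+1)\le1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $P=\{1,\ldots,q\}$, so that $q-f\ge16/p$. Let $I_1,\ldots,I_q$ be independent copies of the stable set in Lemma~\ref{lem:stable}. Give each vertex $u$ the least colour $c$ that is not forbidden to it and satisfies $u\in I_c$, if there is one. This partial colouring is proper. Let $A_v$ be the event that more than $a/2$ upper neighbours of $v$ are uncoloured.

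\begin{claim}\label{claim:tail}
$\PP(A_v)\le\exp(-\sqrt a)$ for every vertex $v$.
\end{claim}
\begin{subproof}
For $c\in P$, let $U_c$ be the set of upper neighbours of $v$ to which $c$ is not forbidden and which receive no colour less than $c$. Let $X_c:=\abs{U_c\cap I_c}$. Then $X_c$ is the number of upper neighbours of $v$ with colour $c$, and so $\sum_cX_c\le a$.

Condition on $I_1,\ldots,I_{c-1}$, which determine $U_c$. By Lemma~\ref{lem:stable}, we have $\EE X_c\ge p\abs{U_c}/2$, and $X_c$ is at most a binomial random variable with parameters $\abs{U_c}$ and $\theta$. Since $a\theta\ge1$, it follows that
\[\EE X_c^2\le\abs{U_c}\theta+\abs{U_c}^2\theta^2\le2a\theta^2\abs{U_c}.\]
Let $\lambda:=p/(4a\theta^2)$. As $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we obtain, under the same conditioning,
\[\EE e^{-\lambda X_c}\le1-\tfrac12\lambda p\abs{U_c}+\lambda^2a\theta^2\abs{U_c}\le\exp(-\tfrac14\lambda p\abs{U_c}).\]
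Applying this for $c=q,q-1,\ldots,1$ shows that $\EE e^{\lambda Y}\le1$, where $Y:=\sum_c(\frac14p\abs{U_c}-X_c)$.

Each uncoloured upper neighbour of $v$ lies in at least $q-f$ of the sets $U_c$. So if $A_v$ occurs, then $Y\ge\frac18pa(q-f)-a\ge a$. By Markov's inequality,
\[\PP(A_v)\le e^{-\lambda a}=\exp\left(-\tfrac1{800}a^{4/5}\log a\right)\le\exp(-\sqrt a).\]
This proves Claim~\ref{claim:tail}.
\end{subproof}

The event $A_v$ is determined by the variables, in all $q$ copies, at vertices within distance $\log^6a+1$ of $v$. It is therefore mutually independent of the events $A_u$ with $u$ at distance more than $2\log^6a+2$ from $v$. The number of vertices within that distance of $v$, including $v$ itself, is at most
\[\bigl(\exp(\log^4a)+1\bigr)^{2\log^6a+2}\le\exp(\log^{11}a).\]
Since $a$ is large, Claim~\ref{claim:tail} and the local lemma give an outcome in which no $A_v$ occurs. This proves Lemma~\ref{lem:halve}.
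\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The theorems of Kim, Johansson, and Molloy all hold for list colouring. Theorem~\ref{thm:main} does not, as a standard random choice of lists shows. Let $T_k$ be the tree on $2k+2$ vertices that has two adjacent vertices of degree $k+1$.

\begin{proposition}\label{prop:list}
For every integer $k\ge2$, there is a $T_k$-free bipartite graph of girth at least six with list chromatic number more than $k$.
\end{proposition}
\begin{proof}
Let $q>k$ be a prime. Let $Y:=\{1,\ldots,k\}\times\mathbb Z_q$, and let $X$ consist of the $q^2$ sets $\{(i,\alpha i+\beta):1\le i\le k\}$ with $\alpha,\beta\in\mathbb Z_q$. Let $G$ be the incidence graph between $X$ and $Y$. Two members of $X$ share at most one element, so $G$ has girth at least six. Every edge has an end of degree $k$, so $G$ is $T_k$-free.

Let $L_1,\ldots,L_k$ be disjoint sets of $k$ colours, and give each $(i,y)\in Y$ the list $L_i$. Give each $x\in X$ a list consisting of one colour from each $L_i$, all chosen uniformly and independently. There are $k^{kq}$ ways to colour $Y$. For each of them, a given $x\in X$ has all the colours of its list on its neighbours with probability $k^{-k}$. Hence $G$ can be coloured from its lists with probability at most $k^{kq}(1-k^{-k})^{q^2}$, which is less than $1$ when $q$ is large. This proves Proposition~\ref{prop:list}.
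\end{proof}

In this graph $e(X,Y)=k\abs X$ and $\abs Y=k\abs X/q$. So for any $m<k$ and any $\Delta$, it is not $(m,\Delta)$-thin once $q$ is large. Thus the two parts in Theorem~\ref{thm:partition} cannot be replaced by one.

Our constants are large, and we end with a question about them. Does every graph of girth at least five that excludes an induced $n$-vertex forest have chromatic number at most $(1+o(1))n/\log n$? This would match Kim's bound for stars.

\end{document}
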